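# Electron Structure to All Orders: Shape, Size and GPDs in QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized parton distributions (GPDs) that describe the size and shape of the electron have so far been computed to first order in $\alpha$. We determine their dependence on momentum transfer to all orders, electron loops included, in the region $x\to1$, which holds most of the probability. The photon mass is replaced by a boost-invariant resolution $\delta$. At large $N$, the $N$th moment of $H$ equals the forward moment times a power of $N\delta$ whose exponent is one-loop exact. The deformation of a transversely polarized electron begins at order $1/N$, and we obtain it in closed form in terms of the exact anomalous moment $a$. In particular, the third central moment of the transverse density is $2\alpha(1-a)/(3\pi Nm^3)$. For every moment, the resummed density is a normalized probability density. Consequences for the comparison of bound and free electrons, and for the charge density at large distances, are discussed.

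## I. Introduction

The electron is surrounded by virtual photons, so it has a transverse extent and, when polarized, a shape. Hoyer and Kurki [1] computed the corresponding light-front densities from the $|e\gamma\rangle$ Fock state. Miller [2] included a photon mass $\mu$ and gave it one value for a bound electron and another for a free one. He found that the electron is not round, and that the bound electron is about four times larger and also rounder. Later studies of momentum and Wigner distributions used the same Fock state [3].

This leaves two difficulties. The results depend on a regulator, and the first-order density behaves as $1/b^2$ at the origin, so it cannot be normalized.

Beyond first order, the form factors are known to three loops [4] and the forward distributions to two loops [5]. The forward distribution near $x=1$ is described by a Wilson loop [6]. Sudakov logarithms have been resummed for the GPD of a massless quark at large momentum transfer [7]. To our knowledge, the $x$-dependent GPDs of the electron at non-zero momentum transfer have not been obtained beyond one loop.

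Our main aim is to obtain them to all orders near $x=1$. Let $H_N$ and $E_N$ be the moments of the GPDs at resolution $\delta$, as defined below. Set $\kappa_N=E_N/H_N$, $\bar N=Ne^{\gamma_E}$ and $\cosh\theta=1+Q^2/2m^2$. For $N\to\infty$ at fixed $Q$ we find

$$\frac{H_N(Q^2)}{H_N(0)}=(\bar N\delta)^{\gamma}\,[1+o(1)],\qquad \gamma=\frac{\alpha}{\pi}(\theta\coth\theta-1),\tag{1}$$

$$\kappa_N(Q^2)-\kappa_N(0)=\frac{\alpha}{\pi N}\left[\frac{\theta}{\sinh\theta}-1+a\left(\theta\coth\frac{\theta}{2}-2\right)\right]+o(1/N).\tag{2}$$

Here $\alpha$ and $m$ are the physical coupling and mass, and $a=(g-2)/2$ is the full anomalous moment. **Neither equation has any further radiative correction.** The first fixes the size and the second the shape.

The exponentiation of $\ln\delta$ is the result of Yennie, Frautschi and Suura [8]. What is new in Eq. (1) is that it also gives the entire finite $Q$ dependence. The derivation holds at every order of perturbation theory, and uses the power counting and Ward identities that are standard in factorization arguments. We make no non-perturbative claim.

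A second aim is to turn these results into transverse densities and to revisit the comparison of bound and free electrons.

Sect. II defines the distributions and Sect. III removes the photon mass. The all-order analysis is in Sect. IV. Eqs. (1) and (2) are derived in Sects. V and VI. Sect. VII treats the densities, and Sect. VIII is a summary.

## II. Generalized Parton Distributions and Their Moments

We use $V^\pm=V^0\pm V^3$ and work at zero skewness, with $q=p'-p$, $q^+=0$ and $t=-\mathbf q^2=-Q^2$. The GPDs are defined by

$$\int\frac{dz^-}{8\pi}e^{ixp^+z^-/2}\langle p'|\bar\psi(-\tfrac z2)\gamma^+U\psi(\tfrac z2)|p\rangle=\frac1{2p^+}\bar u'\Big[H\gamma^++E\,\frac{i\sigma^{+\nu}q_\nu}{2m}\Big]u,\tag{3}$$

where $U$ is a Wilson line along the minus direction. For odd $N$ let $H_N=\int_{-1}^1dx\,x^{N-1}H$, and likewise for $E_N$. These are form factors of local operators. Graphs joined to the operator by a single photon are omitted, so that $H_1=F_1$ and $E_1=F_2$.

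For an electron polarized along the $x$ axis [9], define

$$Z_N=H_N+\frac{iq_y}{2m}E_N,\qquad R_N(\mathbf q)=\frac{Z_N(\mathbf q)}{H_N(0)},\qquad \rho_N(\mathbf b)=\int\frac{d^2q}{(2\pi)^2}e^{-i\mathbf q\cdot\mathbf b}R_N(\mathbf q).\tag{4}$$

The operators renormalize multiplicatively, so $R_N$ and $\kappa_N$ do not depend on the renormalization scale. The function $\rho_1$ is the transverse charge density, and large $N$ selects $1-x\lesssim1/N$.

For $\mu=0$ the first-order density is [1]

$$\rho^{(1)}(x,\mathbf b)=\frac{\alpha m^2}{2\pi^2}\left[\frac{1+x^2}{1-x}K_1^2+(1-x)K_0^2+2xK_0K_1\sin\phi\right],\tag{5}$$

where $K_i=K_i(mb)$ and $\phi$ is the azimuth of $\mathbf b$.

Write $w=\theta\coth\theta-1$ and $h=\theta/\sinh\theta$. Also let $\boldsymbol\ell'=\boldsymbol\ell-\mathbf q$, $D=m^2+\boldsymbol\ell^2$ and $D'=m^2+\boldsymbol\ell'^2$. One Feynman parameter gives

$$\int\frac{d^2\ell}{DD'}=\frac{\pi h}{m^2},\qquad \int d^2\ell\,\Big|\frac{\boldsymbol\ell'}{D'}-\frac{\boldsymbol\ell}{D}\Big|^2=2\pi w.\tag{6}$$

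In position space these become

$$\frac{m^2}{\pi}\int d^2b\,(e^{i\mathbf q\cdot\mathbf b}-1)\,\{K_1^2,\ K_0^2,\ K_0K_1\sin\phi\}=\Big\{-w,\ h-1,\ \frac{iq_yh}{2m}\Big\}.\tag{7}$$

## III. Removing the Infrared Regulator

Label a photon by $y=k^+/p^+$ and $\boldsymbol\ell=\mathbf k/y$, with $\mathbf p=0$. The mean number of photons with $y<\delta$ radiated by the classical current of an electron that receives a kick $\mathbf q$ is

$$n=\frac{\alpha}{\pi^2}\int_0^\delta\frac{dy}{y}\int d^2\ell\,|\mathbf A(\boldsymbol\ell')-\mathbf A(\boldsymbol\ell)|^2,\qquad \mathbf A(\boldsymbol\ell)=\frac{(\boldsymbol\ell,\ \mu/y)}{\boldsymbol\ell^2+m^2+\mu^2/y^2}.\tag{8}$$

The third component of $\mathbf A$ is the longitudinal photon of Ref. [2]. By Eq. (6), $n=2\gamma\ln(m\delta/\mu)$ plus a function of $Q$ that is finite as $\mu\to0$.

The one-electron matrix element of a neutral, gauge-invariant local operator equals $(\mu/m)^\gamma$ times a factor that is finite as $\mu\to0$, to all orders [8]. The limit

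$$Z_N^\delta=\lim_{\mu\to0}e^{n/2}Z_N^{(\mu)}\tag{9}$$

therefore exists. It defines the moments used in Eqs. (1) and (2), and we usually drop the superscript. It obeys

$$Z_N^{\delta'}=(\delta'/\delta)^{\gamma}Z_N^{\delta}.\tag{10}$$

Thus $\kappa_N$ is independent of $\delta$.

A cut on $y$ is invariant under transverse boosts, as a density interpretation requires. It also has a direct meaning for $N=1$ and $\delta\ll1$. Summing the Poisson distribution of soft photons multiplies the elastic cross section by $e^n$. Hence Eq. (9) gives the form factors measured when a fast electron scatters and no photon takes more than a fraction $\delta$ of its energy.

## IV. Electron Light-Front Amplitudes to All Orders

All estimates in this Section hold up to powers of $\ln N$ and $\ln\mu$ at each order in $\alpha$.

### A. Sum over spectators

Let $\chi=U(\infty,0)P_+\psi(0)$, with $P_+=(1+\gamma^0\gamma^3)/2$ and an outgoing Wilson line. The amplitude $M(X;p)=\langle X|\chi|p\rangle$ is a $2\times2$ matrix in helicity. The spectators $X$ are any number of physical photons and pairs, with total plus fraction $y_X$. Inserting these states in Eq. (3) gives

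$$Z_N\propto\sum_X(1-y_X)^{N-1}W(X),\qquad W(X)=\big\langle M(X;p')^\dagger M(X;p)\big\rangle,\tag{11}$$

where the bracket denotes the expectation value in the spin state. We have dropped $x<0$. That region needs two fermion lines joining the hard vertex to spectators with $y\lesssim1/N$, and is suppressed by $N^{-2}$.

Since $(1-y)^{N-1}=e^{-Ny}(1+y-Ny^2/2+\dots)$, we may use the weight $e^{-Ny_X}$. This changes each of $H_N$ and $E_N$ by a relative amount $O(1/N)$.

Define connected parts $W^c$ by writing $W(X)/W(\emptyset)$ as a sum, over the partitions of $X$ into clusters $C$, of products of $W^c(C)$. The weight is multiplicative, so

$$\ln Z_N=\text{const}+\sum_Ce^{-Ny_C}W^c(C).\tag{12}$$

The constant is independent of $\mathbf q$ because $M(\emptyset;p)$ is invariant under transverse boosts.

### B. Dependence on momentum transfer and spin

The same invariance shows that $M$ depends on $\mathbf p$ only through $\boldsymbol\ell_j=\mathbf k_j/y_j-\mathbf p$. For a spectator of mass $m_j$, define

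$$\eta_j^2=\frac{2p\cdot k_j}{y_jm^2}=1+\frac{\boldsymbol\ell_j^2}{m^2}+\frac{m_j^2}{y_j^2m^2}.\tag{13}$$

A change of $\mathbf p$ leaves $y_j$ and $k_i\cdot k_j$ fixed. It changes $p\cdot k_j$ and the polarization factors by a relative amount $|d\mathbf p|/m\eta_j$. This gives the first estimate.

**(i)** Each derivative of $W^c(C)$ with respect to $\mathbf q$ costs a factor $1/m\eta$, where $\eta$ is the smallest $\eta_j$ in the cluster.

Ultraviolet and rapidity divergences of the sum come from $\eta\to\infty$, so they cancel in $R_N$. Note also that every charged spectator has $\eta_j\ge1/y_j\gtrsim N$.

Now set $\eta_0=N^{2/5}$. A photon with $\eta<\eta_0$ is soft: its energy in the electron rest frame is $\omega=ym\eta^2/2\lesssim mN^{-1/5}$. A particle with $\eta>\eta_0$ is collinear to the Wilson line.

The leading regions are those of the forward distribution [6, 10]. Soft photons couple eikonally to the parent electron. Collinear particles are joined to it by longitudinally polarized photons, which the Ward identity sums into a Wilson line. There is no Glauber pinch, because the initial state has no spectators. Any other attachment costs a power of $\omega/m$ or of $1/\eta$. This gives the second estimate.

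**(ii)** At leading power $M$ is proportional to the unit helicity matrix, and the sums over spectators give only logarithms. Any dependence on the parent's spin costs a positive power of $1/N$.

### C. Emission of a soft photon

Add a photon with $\eta<\eta_0$ to an arbitrary state $Y$. In the gauge $A^+=0$ it does not couple to the Wilson line. It can attach in three other places.

1. *Collinear charged lines, real or virtual, with plus fraction $\lesssim1/N$.* These have $\eta_c\gtrsim N$. The coupling is of order $\eta/\eta_c\lesssim\eta/N$ relative to the eikonal one, which is the usual soft-collinear decoupling [11]. It does not act on the parent's spin. Lines with larger plus fraction are short-lived on the scale $1/k^+$ and count as part of the vertex.

2. *The vertex.* Low's Ward-identity argument [12] fixes the term of order $k^0$ as a momentum derivative of the non-radiative vertex. This term does not act on the spin either.

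3. *The incoming electron.* Below the scale $m$, photon self-couplings are of order $\omega^4/m^4$, so eikonal emission factorizes exactly. At order $1/m$, the only spin-dependent term in the heavy-particle Lagrangian is the magnetic one, whose coefficient is $1+a$ by definition. This operator is neutral and linear in the field. It therefore emits a single photon, and all eikonal photons factor out around it. Soft loops cannot modify the factor for this emission. The same structure underlies the all-order soft theorems of Ref. [13].

Through relative order $\omega/m$, helicity flip therefore comes only from the pole term

$$\frac{e}{2p\cdot k}\,P_+\Big[2p\cdot\epsilon-\not k\not\epsilon-\frac{a}{2m}(\not p+m)\not k\not\epsilon\Big]u(p),\tag{14}$$

where the overall sign is immaterial and $\epsilon$ is a real polarization vector.

In the rest frame let $\vec{\mathcal E}=k^0\vec\epsilon-\epsilon^0\vec k$ and $\vec{\mathcal B}=\vec k\times\vec\epsilon$. Then $\not k\not\epsilon=-\vec\alpha\cdot\vec{\mathcal E}-i\vec\Sigma\cdot\vec{\mathcal B}$. The projector $P_+$ selects the upper spinor plus $\sigma_3$ times the lower one, so the bracket becomes

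$$2p\cdot\epsilon+\mathcal E_3+i\vec\sigma\cdot\big[(1+a)\vec{\mathcal B}+\hat z\times\vec{\mathcal E}\big].\tag{15}$$

Take $m=p^+=1$. Then $k^0,k^3=y(1\pm\boldsymbol\ell^2)/2$ and $\epsilon^0=-\epsilon^3=\boldsymbol\ell\cdot\boldsymbol\epsilon$. The transverse parts are

$$\boldsymbol{\mathcal E}=y\big[\tfrac12(1+\boldsymbol\ell^2)\boldsymbol\epsilon-(\boldsymbol\ell\cdot\boldsymbol\epsilon)\boldsymbol\ell\big],\qquad \boldsymbol{\mathcal B}=y\,\hat z\times\big[\tfrac12(1-\boldsymbol\ell^2)\boldsymbol\epsilon+(\boldsymbol\ell\cdot\boldsymbol\epsilon)\boldsymbol\ell\big].$$

With $\boldsymbol\tau=\vec\sigma\times\hat z$, we obtain

$$M(Y,k)\simeq M(Y)\,\frac{e\,\boldsymbol\epsilon\cdot(2\boldsymbol\ell+iyT\boldsymbol\tau)}{yD},\qquad T^{ij}=\delta^{ij}+\frac a2\big[(1-\boldsymbol\ell^2)\delta^{ij}+2\ell^i\ell^j\big].\tag{16}$$

The omitted terms are of two kinds: helicity-conserving terms of relative order $\eta^2/N$, and terms of relative order $\eta^4/N^2$. The photon mass matters only for $y\sim\mu/m$, where it replaces $\boldsymbol\ell/D$ by $\mathbf A$.

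### D. Which clusters survive

Split Eq. (12) into parts even and odd in $\mathbf q$. By rotational invariance and parity, the odd part is $q_y$ times a function of $Q^2$, and it requires a helicity flip.

Eq. (1) concerns the even part minus its value at $\mathbf q=0$. Eq. (2) concerns the odd part minus its linear term. By (i), these carry factors $\eta^{-2}$ and $\eta^{-3}$, respectively. There are three kinds of cluster.

*All members have $\eta>\eta_0$.* The two contributions are $O(\eta_0^{-2})=O(N^{-4/5})$ and $O(\eta_0^{-3})=O(N^{-6/5})$.

*There are several members, and the smallest $\eta$ is below $\eta_0$.* That member is a soft photon. Its eikonal factor multiplies $W(Y)$ for every $Y$, so it cancels in $W^c$. Thus $W^c=O(\eta^2/N)$, and the even contribution is $O(1/N)$. The flip term of Eq. (16) also factorizes and cancels, unless it multiplies a spin-dependent part of $W(Y)$. An odd term therefore needs either such a part or a second order in the soft expansion. By (ii), and because $\eta^2/N\le N^{-1/5}$, either costs a further power of $1/N$. The odd contribution is $o(1/N)$.

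*The cluster is a single soft photon.* The corrections to Eq. (16) contribute $O(1/N)$ to the even part and $O(\eta_0/N^2)$ to the odd part.

Only the single-photon term computed from Eq. (16) remains.

The same estimates with one derivative show that the whole odd part is $O(N^{-2/5})$. Consequently the even part of $\ln Z_N$ is $\ln H_N+O(N^{-4/5})$, and the odd part is $iq_y\kappa_N/2m+O(N^{-6/5})$. These error exponents are sufficient for our purpose, and we do not claim that they are optimal.

## V. The GPD $H$ and the Size of the Electron

The one-photon phase space is $y\,dy\,d^2\ell/16\pi^3$. The eikonal term of Eq. (16) gives

$$\frac{\alpha}{\pi^2}\int\frac{dy}{y}e^{-Ny}\int d^2\ell\,\big[\mathbf A(\boldsymbol\ell')\cdot\mathbf A(\boldsymbol\ell)-\mathbf A(\boldsymbol\ell)^2\big].$$

Removing the restriction $\eta<\eta_0$ costs $O(\eta_0^{-2})$. A shift of variable then turns the bracket into $-\frac12|\mathbf A(\boldsymbol\ell')-\mathbf A(\boldsymbol\ell)|^2$. Add $n/2$, take $\mu\to0$ and use Eq. (6):

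$$\ln\frac{H_N(Q^2)}{H_N(0)}=\gamma\int_0^\infty\frac{dy}{y}\big[\Theta(\delta-y)-e^{-Ny}\big]+o(1)=\gamma\ln(\bar N\delta)+o(1).\tag{17}$$

This is Eq. (1). By Eq. (10) the error is independent of $\delta$, so the limit may be taken at fixed $N\delta\ll1$.

Since $w\simeq Q^2/3m^2$ at small $Q$, the mean square radius is

$$\langle b^2\rangle_N=\frac{4\alpha}{3\pi m^2}\ln\frac1{\bar N\delta}+o(1)\tag{18}$$

to all orders in $\alpha$.

The absence of electron-loop corrections can be checked directly. For a photon of mass $\mu$, the radius formula of Ref. [2], weighted by $x^{N-1}$, reads

$$\langle b^2\rangle_N=\frac{\alpha}{3\pi}\int_0^1dx\,x^{N-1}\left[\frac{2(1+x^2)y}{\mathcal M^2}+\frac{m^2y^5+2\mu^2x^2y}{\mathcal M^4}\right],$$

with $y=1-x$ and $\mathcal M^2=m^2y^2+\mu^2x$. For $\mu\ge2m$ this tends to $2\alpha/\pi\mu^2N^2$. Averaging over the vacuum-polarization spectrum replaces $1/\mu^2$ by $\alpha/15\pi m^2$. This two-loop contribution is therefore $2\alpha^2/(15\pi^2m^2N^2)$, which vanishes at large $N$ as Eq. (18) requires.

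Next we return to $x$ space. At each order, the terms singular at $x=1$ correspond one-to-one to polynomials in $\ln N$. The Laplace transform of $y^{-1-\gamma}/\Gamma(-\gamma)$ is $N^\gamma$. The singular terms of $H$ are therefore

$$H(1-y,t)\simeq\frac{(e^{\gamma_E}\delta)^\gamma}{\Gamma(-\gamma)}\int_0^ydy'\,(y-y')^{-1-\gamma}f(1-y'),\tag{19}$$

where $f(x)=H(x,0)$ and the kernel is defined by analytic continuation in $\gamma$. Near $x=1$ the GPD is a fractional derivative of the forward distribution. Since $\gamma=O(\alpha)$, the two-loop $f$ of Ref. [5] determines every singular term of $H(x,t)-H(x,0)$ through three loops.

We give the two-loop result explicitly. Let $\mathcal D_k=[\ln^ky/y]_+$ and $L=\ln(\Lambda^2/m^2)$, with $\Lambda$ the $\overline{\rm MS}$ scale. The singular one-loop part of $f$ is [5]

$$\frac\alpha\pi\big[(L-1)\mathcal D_0-2\mathcal D_1+(\tfrac34L+1)\delta(y)\big].$$

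For $y>0$ one has $\mathcal D_0*\mathcal D_0=2\mathcal D_1$ and $\mathcal D_0*\mathcal D_1=\frac32\mathcal D_2-\frac{\pi^2}6\mathcal D_0$. Thus, as $y\to0$,

$$\begin{aligned}y\,[H(x,t)-H(x,0)]\simeq{}&-\gamma+\gamma^2\ln\frac y\delta+\frac{\alpha\gamma}{\pi}\Big[(L-1-2\ln y)\ln\delta\\&+3\ln^2y-2(L-1)\ln y-\tfrac34L-1-\tfrac{\pi^2}3\Big]+O(\alpha^3).\end{aligned}\tag{20}$$

## VI. Shape of the Electron

The spin dependence comes from the interference of the two terms in Eq. (16). We again set $m=1$. For spin along $x$ we have $\langle\boldsymbol\tau\rangle=-\hat y$. The $y$ integral gives $1/N$, and the odd part of the one-photon term is

$$-\frac{i\alpha}{2\pi^2N}\int_{\eta<\eta_0}d^2\ell\;\frac{\hat y\cdot(T\boldsymbol\ell'-T'\boldsymbol\ell)}{DD'},\tag{21}$$

where $T'=T(\boldsymbol\ell')$. Using $\boldsymbol\ell-\boldsymbol\ell'=\mathbf q$ and $2\boldsymbol\ell\cdot\boldsymbol\ell'=D+D'-2-Q^2$, we find

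$$\frac{T\boldsymbol\ell'-T'\boldsymbol\ell}{DD'}=-\Big[1+a\Big(2+\frac{Q^2}2\Big)\Big]\frac{\mathbf q}{DD'}+\frac a2\Big[\frac{\mathbf q+\boldsymbol\ell}{D}+\frac{\mathbf q-\boldsymbol\ell'}{D'}\Big].\tag{22}$$

Each term in the last bracket has a single denominator. On shifting $\boldsymbol\ell'\to\boldsymbol\ell$, its integral consists of a logarithm of $\eta_0$ and a surface term. Both are linear in $\mathbf q$, up to $O(\eta_0^{-2})$, so this bracket contributes only to $\kappa_N(0)$.

The first term is integrated with Eq. (6). Since $2+Q^2/2=1+\cosh\theta$, it gives

$$\frac{iq_y}{2}\,\frac{\alpha}{\pi N}\Big[\frac{\theta}{\sinh\theta}+a\,\theta\coth\frac\theta2\Big].\tag{23}$$

Subtracting the term linear in $\mathbf q$ yields Eq. (2).

As a check, Eqs. (5) and (7) give $E_N=\alpha h/\pi(N+1)$ at first order, which agrees with Eq. (23) at $a=0$. All higher orders in Eq. (2) are contained in $a=\alpha/2\pi+\cdots$.

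The subtracted constant has a simple meaning: $\kappa_N(0)/2m$ is the mean position $\langle b_y\rangle$. It displaces the distribution without deforming it. The deformation is measured by the central moments, which Eq. (2) determines.

At small $Q$ the bracket in Eq. (2) is $-(1-a)Q^2/6m^2$. With $\Delta\mathbf b=\mathbf b-\langle\mathbf b\rangle$, the cubic term of $\ln R_N$ is $-\frac i6\langle(\mathbf q\cdot\Delta\mathbf b)^3\rangle$. Therefore

$$\langle\Delta b_i\Delta b_j\Delta b_k\rangle=\frac{\alpha(1-a)}{6\pi Nm^3}\,(\hat y_i\delta_{jk}+\hat y_j\delta_{ik}+\hat y_k\delta_{ij})+o(1/N),$$

and in particular

$$\langle\Delta b_y\,\Delta\mathbf b^2\rangle_N=\frac{2\alpha(1-a)}{3\pi Nm^3}+o(1/N).\tag{24}$$

This measure of the electron's departure from roundness holds to all orders. It depends on neither the resolution nor the renormalization scale.

## VII. Transverse Charge Density of the Electron

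### A. A normalized density for every moment

At first order, the factor $e^{n/2}$ subtracts $2\Theta(\delta-y)/y$ from the coefficient of $K_1^2$ in Eq. (5). Taking moments and using Eq. (7), we write

$$\ln R_N=-\frac{\alpha}{2\pi}\Big[A_Nw+\frac{1-h}{N(N+1)}\Big]+\frac{iq_y}{2m}\frac{\alpha h}{\pi(N+1)}+r_N(\mathbf q).\tag{25}$$

Here $A_N=2\ln(1/\delta)-S_{N-1}-S_{N+1}$ and $S_k=\sum_{j=1}^k1/j$.

The remainder $r_N$ is $O(\alpha^2)$ by construction. It is independent of $\delta$ by Eq. (10), and it vanishes at every order as $N\to\infty$ by Sects. IV and V.

The explicit terms of Eq. (25) equal $\int d^2b\,\nu_N(\mathbf b)(e^{i\mathbf q\cdot\mathbf b}-1)$, with

$$\nu_N=\frac{\alpha m^2}{2\pi^2}\Big[A_NK_1^2+\frac{K_0^2}{N(N+1)}+\frac{2K_0K_1\sin\phi}{N+1}\Big].\tag{26}$$

For $A_N\ge1$ this quadratic form is non-negative. The exponent then has the Lévy–Khintchine form [14], and its exponential is the Fourier transform of a probability density.

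To see this, keep only $b>\epsilon$, where $\nu_N$ has a finite integral $\lambda$. The transform is then $e^{-\lambda}\sum_j\nu_N^{*j}/j!$, which is positive and normalized. The limit $\epsilon\to0$ exists because $\int d^2b\,b\,\nu_N<\infty$. Any singular part has weight at most $e^{-\lambda}$, and $\lambda\to\infty$ because $K_1^2\sim1/m^2b^2$.

The non-normalizable first-order result is thus a rate of displacements, and the density is the distribution of their sum. The same construction applied to $K_1^2$ alone shows that

$$P_s(b)=\int\frac{d^2q}{(2\pi)^2}\,e^{-i\mathbf q\cdot\mathbf b-sw}\tag{27}$$

is a probability density for every $s>0$. By Eq. (1), $P_s$ with $s=(\alpha/\pi)\ln(1/\bar N\delta)$ is the exact profile at large $N$.

### B. Bound and free electrons

For $N=1$, Eq. (25) gives

$$\langle b^2\rangle=\frac{4\alpha}{3\pi m^2}\Big[\ln\frac1\delta-\frac58\Big]+O(\alpha^2),\tag{28}$$

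and the correction is independent of $\delta$.

The radius that enters the Lamb shift is obtained by replacing the bracket with $\ln(m/2k_0)+11/24$, where $k_0$ is Bethe's mean excitation energy [15]. For the $2S$ state $k_0=16.64$ Ry, so the bracket is $7.49$ and $\langle b^2\rangle^{1/2}=0.15/m$. A free electron has the same radius at $\delta=3\times10^{-4}$. This corresponds to a 1.7 GeV beam observed with the 0.51 MeV resolution adopted in Ref. [2]. The factor of four found there is thus a comparison of two resolutions, and it disappears at such beam energies.

The change of shape has the same origin. For $\delta'<\delta$, Eq. (10) reads

$$\rho_N^{\delta'}=P_s*\rho_N^\delta,\qquad s=\frac\alpha\pi\ln\frac{\delta}{\delta'}.\tag{29}$$

The kernel is round, so the mean position and the third central moments are unchanged while the radius grows. The kernel is also positive and normalized. For any integrable density, $\int d^2b\,|\rho_N(\mathbf b)-\rho_N(-\mathbf b)|$ therefore cannot increase as $\delta$ decreases. A lower infrared cutoff makes the electron rounder, which is the trend observed in Ref. [2].

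### C. Large distances

At finite $N$, the remainder $r_N$ controls the far tail. For $N=1$ the tail follows from the three-photon cut, which is the lowest one allowed by Furry's theorem. At low energy it is generated by the Heisenberg–Euler Lagrangian [16]

$$\mathcal L=c_1(\vec E^2-\vec B^2)^2+c_2(\vec E\cdot\vec B)^2,$$

where $c_1=2\alpha^2/45m^4$ and $c_2=7c_1$ at lowest order.

For $mr\gg1$ the electron is a static source, and further photons on its line factor out as in Sect. IV C. Its fields are

$$\vec E=\frac{e\,\hat r}{4\pi r^2},\qquad \vec B=\frac{3\hat r(\vec\mu_e\cdot\hat r)-\vec\mu_e}{4\pi r^3},\qquad \vec\mu_e=\frac{(1+a)e}{2m}\vec\sigma.$$

The induced charge and current are

$$-\nabla\cdot\frac{\partial\mathcal L}{\partial\vec E}=\frac{e\,\alpha c_1}{\pi^2r^7},\qquad \nabla\times\frac{\partial\mathcal L}{\partial\vec B}=\frac{\alpha(4c_1+c_2)}{4\pi^2}\,\frac{\vec\mu_e\times\hat r}{r^8}.\tag{30}$$

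The first is the Wichmann–Kroll density [17]. Induced currents of the second type are also known from nonlinear electrodynamics [18].

The three-dimensional transforms of the Sachs form factors $G_E$ and $G_M$ therefore fall as $r^{-7}$, in the ratio $1:(1+a)(4c_1+c_2)/28c_1$. At leading power in $Q/m$, the non-analytic parts obey $F_1=G_E$ and $F_2=G_M-G_E$. Integrating along the line of sight and using Eq. (4) gives

$$\rho_1(\mathbf b)\to\frac{16\alpha c_1}{15\pi^2b^6}\Big[1+\frac{3\sin\phi}{mb}\Big(\frac{(1+a)(4c_1+c_2)}{28c_1}-1\Big)\Big]\simeq\frac{32\alpha^3}{675\pi^2m^4b^6}\Big[1-\frac{51\sin\phi}{28\,mb}\Big].\tag{31}$$

The isotropic and $\sin\phi$ terms each have relative corrections that vanish as $mb\to\infty$.

The asymmetry in the tail is opposite in sign to that of Eq. (5). Moreover $\langle b^4\rangle$ diverges, so the moment series for $F_1$ used in Ref. [2] does not extend to order $\alpha^3$.

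## VIII. Summary

Near $x=1$, the momentum-transfer dependence of the electron's GPDs can be found to all orders in QED. Only photons that are soft in the electron rest frame respond to the momentum transfer, and their emission is fixed by the charge and the magnetic moment. This leads to Eq. (1) for $H$ and Eq. (2) for $E$, and hence to the radius (18) and the deformation (24).

For finite $N$, including the charge density itself, Eq. (25) contains the whole dependence on the resolution and defines a normalized positive density. Its error is $O(\alpha^2)$ at fixed $Q$, with no infrared logarithm. The difference in size between bound and free electrons is reproduced by a change of resolution.

We have not computed $r_N$ at finite $N$, apart from its tail for $N=1$. Nor have we computed the displacement $\kappa_N(0)$ beyond first order, because it receives contributions from energetic collinear photons. A full two-loop calculation of the GPDs would supply both at order $\alpha^2$. It would also test Eq. (20) and the term proportional to $a$ in Eq. (2).
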